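\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ni}{\noindent}

\title[The inverse swarm problem]{Uniqueness and non-uniqueness in the inverse
swarm problem for the two-term Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cross sections for slow electrons are often obtained by fitting the drift
velocity and the diffusion coefficient of an electron swarm, measured as
functions of the applied field. We study whether such data identify the cross
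sections in the two-term Boltzmann equation, the standard model for these fits.
In a gas at zero temperature, the drift velocity alone determines a Lipschitz
elastic cross section below the first inelastic threshold. For analytic cross
sections it determines the whole set, including the number of inelastic channels
and their thresholds. At positive temperature and with elastic collisions, the
drift velocity still determines an analytic cross section. However, uniqueness
then fails among H\"older continuous cross sections: arbitrarily close to any
Lipschitz one there are uncountably many whose drift velocities and diffusion
coefficients agree exactly at every field strength.
\end{abstract}

\maketitle

\section{Introduction}

An electron swarm is a dilute cloud of electrons moving through a neutral gas in
a uniform electric field. The electrons gain energy from the field and lose it in
collisions, so their energy distribution settles to a steady state that depends
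on the field. The drift velocity and the diffusion coefficient of the cloud are
averages over this distribution, and both can be measured very accurately.
Changing the field changes the energies that are sampled. It is therefore natural
to try to recover the collision cross sections from the measured curves. This is
the \emph{inverse swarm problem}. It goes back to the experiments of Townsend and
Bailey \cite{TB}, and its solutions supply much of the collision data used in
plasma modelling \cite{HC,Pet}.

The usual strategy, introduced by Frost and Phelps \cite{FP}, is to solve the
Boltzmann equation in the two-term approximation and to adjust the cross sections
until the measurements are reproduced. A well-known example is the determination
of the elastic cross section of helium in \cite{CEJ}. More recently the fitting
has been automated with neural networks \cite{Mo,SCBW,Muc}. Whether the answer is
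unique has been a concern throughout. The working rule in the field is that a
single elastic cross section is fixed by the drift velocity, and that ambiguity
appears once there are more unknown cross sections than measured curves
\cite{HC,Pet}. Numerical evidence of ambiguity is reported in \cite{SCBW,Muc}.
To our knowledge, neither uniqueness nor exact non-uniqueness has been proved for
data given at all field strengths.

There are two related lines of mathematical work. The first recovers a collision
kernel from boundary measurements \cite{LUY,LO,LL}. There the experimenter chooses
the incoming distribution and observes the outgoing one, which gives far more
information than a function of one scalar parameter. The second asks whether a
function is determined by the ratio of the Laplace transforms of two of its
powers. Konstantopoulos and Yuan \cite{KY} turn the equality of two such ratios
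into a convolution identity, and prove uniqueness for monotone right analytic
functions; see also \cite{HYZ}. Our first argument starts with the same reduction.
In our problem, however, the ratio involves a derivative of the unknown, and at
positive temperature it is not a ratio of Laplace transforms.

We now describe the model. Let $\e\ge0$ be the electron energy. A set of cross
sections consists of an elastic momentum-transfer cross section $\sigma_0(\e)$ and
of $J\ge0$ inelastic channels. The $j$-th channel has a threshold $u_j$, which is
the energy lost in a collision, and a cross section $\sigma_j(\e)$. We write
$\sigma=\sigma_0+\sigma_1+\dots+\sigma_J$. In the two-term approximation
\cite{FP,HP,HC}, the net flux of electrons along the energy axis vanishes in the
steady state. For the isotropic part $f(\e)$ of the distribution this reads
\begin{align}\label{eq:model}
   \frac{z\e}{\sigma}f'+\e^2\sigma_0\,(f+Tf')+\cI f=0\,,
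\qquad
   \cI f(\e)=K\sum_{j=1}^J\int_\e^{\e+u_j}t\,\sigma_j(t)f(t)\dd t\,.
\end{align}
Here $T\ge0$ is the gas temperature in energy units, and
\begin{align*}
   K=\frac{m_g}{2m_e}\,,\qquad z=\frac{m_g}{6m_e}\Big(\frac{eE}{N_g}\Big)^2,
\end{align*}
where $m_e$ and $e$ are the mass and charge of an electron, $m_g$ and $N_g$ are
the molecular mass and number density of the gas, and $E$ is the field. The
constants $T$ and $K$ are known. Define
\begin{align}\label{def:data}
   A=-\int_0^\infty\frac{\e}{\sigma}f'\dd\e\,,\quad
   B=\int_0^\infty\e^{1/2}f\dd\e\,,\quad
   \mu(z)=\frac AB\,,\quad
   D(z)=\frac1B\int_0^\infty\frac{\e}{\sigma}f\dd\e\,.
\end{align}
Up to the factor $(2/m_e)^{1/2}/(3N_g)$, the drift velocity is $eE\mu$ and the
transverse diffusion coefficient is $D$. The question is whether the functions
$\mu$ and $D$ determine the cross sections.

In this paper we show that the answer depends on the temperature and on the
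regularity of the cross sections, and not on a count of unknown functions. When
$T=0$, the single function $\mu$ determines the elastic cross section up to the
first threshold, and it determines every analytic set of cross sections completely.
When $T>0$ and the collisions are elastic, $\mu$ determines an analytic cross
section. On the other hand, $\mu$ and $D$ together \emph{do not} determine a
H\"older continuous one. Thus both halves of the working rule can fail. All
results concern exact data for the model \eqref{eq:model}.

The paper has four further sections. Section 2 describes the solutions of
\eqref{eq:model} and states the theorems. Section 3 proves the three uniqueness
results. Section 4 constructs cross sections with identical data. Section 5
collects some conclusions and the cases that remain open.

\section{Stationary Distribution and Main Results}

We call a set of cross sections \emph{admissible} if
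\begin{itemize}
\item $\sigma_0$ is continuous and positive on $[0,\infty)$, and
      $\liminf_{\e\to\infty}\e\sigma_0(\e)^2>0$;
\item $0<u_1<\dots<u_J$, and each $\sigma_j$ with $j\ge1$ is continuous,
      nonnegative, and zero on $[0,u_j]$.
\end{itemize}
The condition at infinity keeps the collision frequency away from zero at high
energy. All sets in this paper are admissible. If $J=0$ we put $u_1=\infty$.
We use the notation
\begin{align*}
   n(\e)=\e\,\sigma(\e)\sigma_0(\e)\,,\qquad U(\e)=\int_0^\e n(t)\dd t\,,
   \qquad s=\frac1z\,.
\end{align*}
Note that $n$ is bounded below by a positive constant on each interval
$[\e_*,\infty)$ with $\e_*>0$. By a solution of \eqref{eq:model} we mean a positive
function $f\in C([0,\infty))\cap C^1((0,\infty))$ with $f(0)=1$. Quantities that
belong to a second set of cross sections carry a tilde. The positive constants
$c,C$ may depend on the cross sections but not on the field.

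\begin{prop}\label{prop:f}
\Ni (a) Suppose $T>0$ and $J=0$. Then for $z\ge0$ the solution of
\eqref{eq:model} is
\begin{align}\label{eq:Davydov}
   f(\e)=\exp\Big(-\int_0^\e\lambda(t)\dd t\Big)\,,\qquad
   \lambda=\frac{n}{z+Tn}\,.
\end{align}
Moreover, $\mu$ is real analytic on $(0,\infty)$, and
\begin{align}\label{eq:AB-warm}
   A=\int_0^\infty\e^{3/2}n^{-1/2}\lambda f\dd\e\,,\qquad
   B=\frac23\int_0^\infty\e^{3/2}\lambda f\dd\e\,.
\end{align}

\Ni (b) Suppose $T=0$. Then solutions exist for each $z>0$. Every solution
satisfies $f\le e^{-sU}$. For each $R>0$ and $s\ge1$ it also satisfies
\begin{gather}
   snf\le -f'\le(sn+C)f\,,\qquad f\ge c\,e^{-sU}\qquad\text{on }(0,R]\,,
   \label{bd:f}\\
   \int_R^\infty\Big(\e^{1/2}f+\frac{\e}{\sigma}|f'|\Big)\dd\e\le Ce^{-sU(R)}\,,
   \label{bd:tail}
\end{gather}
where $c,C$ depend on $R$.

\Ni (c) Suppose $T=0$. Let $0<\e_*\le u_1$ be finite and $r_*=U(\e_*)$. Define
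\begin{align}\label{def:ay}
   a(r)=\frac{\e}{\sigma_0(\e)}\,,\qquad y(r)=\frac{1}{\e^{1/2}\sigma_0(\e)^2}\,,
   \qquad\text{where } r=U(\e)\in(0,r_*]\,.
\end{align}
Then, as $s\to\infty$,
\begin{align}\label{eq:AB-cold}
   A=s\int_0^{r_*}e^{-sr}a(r)\dd r+O(s^2e^{-sr_*})\,,\qquad
   B=\int_0^{r_*}e^{-sr}y(r)\dd r+O(se^{-sr_*})\,.
\end{align}
In particular, $A$ is of order $s^{-1/2}$ and $B$ is of order $s^{-3/4}$.
\end{prop}

Formula \eqref{eq:Davydov} is the classical Davydov distribution \cite{HC}. When
$T=0$ and $J\geq1$ we do not need uniqueness for \eqref{eq:model}, since the
results below hold for every choice of solutions. We postpone the proof of the
proposition and first state what can be recovered from the data.

\subsection{Identification of the cross sections}
We treat zero and positive temperature separately.

\subsection*{Case I: $T=0$}
The first theorem needs no analyticity, and the inelastic channels may be
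unknown. It is local in energy, in the manner of Simon's local Borg--Marchenko
theorem \cite{Si}.

\begin{thm}\label{thm:cold}
Let $T=0$. Consider two sets of cross sections, and suppose that $\sigma_0$ is a
locally Lipschitz function of $\sqrt\e\in[0,\infty)$. Let
$0<\e_*\le\min(u_1,\tilde u_1)$ be finite. Then $\sigma_0=\tilde\sigma_0$ on
$[0,\e_*]$ if and only if
\begin{align}\label{cond:exp}
   \mu(z)-\tilde\mu(z)=O(e^{-r/z})\quad\text{as } z\to0\,,
   \qquad\text{for every } r<U(\e_*)\,.
\end{align}
In particular, if neither set has inelastic channels and $\mu=\tilde\mu$ for
small $z$, then $\sigma_0=\tilde\sigma_0$ on $[0,\infty)$.
\end{thm}

We call a set \emph{analytic} if $\sigma_0$ is a real analytic function of
$\sqrt\e\in[0,\infty)$, and each $\sigma_j$ with $j\ge1$ is, above its threshold,
a real analytic function of $\sqrt{\e-u_j}\in[0,\infty)$ that is not identically
zero. This allows the usual square root law at a threshold.

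\begin{thm}\label{thm:set}
Let $T=0$. If two analytic sets satisfy $\mu=\tilde\mu$ for all small $z$, then
they have the same number of channels, the same thresholds and the same cross
sections.
\end{thm}

\subsection*{Case II: $T>0$}
Here we consider elastic collisions only, so that $J=0$ and $\sigma=\sigma_0$. The
distribution \eqref{eq:Davydov} tends to a Maxwellian as $z\to0$. Thus weak fields
no longer single out low energies, and the method of Case I does not apply.

\begin{thm}\label{thm:warm}
Let $T>0$ and $J=0$. Suppose $\sigma$ and $\tilde\sigma$ are real analytic
functions of $\sqrt\e$ at $\e=0$, and $\mu=\tilde\mu$ on an open interval of values of
$z$. Then $\sigma=\tilde\sigma$ near $\e=0$. In particular, $\mu$ determines an
analytic cross section on $[0,\infty)$.
\end{thm}

In contrast with Theorem~\ref{thm:cold}, uniqueness is now lost if one only asks
for H\"older continuity.

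\begin{thm}\label{thm:non}
Let $T>0$ and $J=0$. Let $\bar\sigma$ be an admissible cross section that is
locally Lipschitz on $(0,\infty)$, and let $\e_0>0$, $\eta>0$, $0<\alpha<1$. Then
there is an uncountable family of admissible cross sections such that
\begin{itemize}
\item[(a)] each member is locally $\alpha$-H\"older continuous on $(0,\infty)$,
equals $\bar\sigma$ outside $[\e_0,\e_0+\eta]$, and differs from $\bar\sigma$ by
less than $\eta$ everywhere;
\item[(b)] all members have the same $\mu(z)$ and the same $D(z)$ for every
$z\ge0$.
\end{itemize}
\end{thm}

\begin{rmk}
We do not claim that $\bar\sigma$ belongs to the family. Also, the family depends
on $T$, and it must. Indeed, \eqref{eq:Davydov} shows that
$\Gamma(3/2)T^{5/2}\mu(0)$ is the Laplace transform of $\e/\sigma$ at $1/T$, so
data on an interval of temperatures determine $\sigma$.
\end{rmk}

\subsection{The stationary distribution}

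\begin{proof}[Proof of Proposition~\ref{prop:f}]
(a) Equation \eqref{eq:model} reduces to $(z+Tn)f'+nf=0$. This gives
\eqref{eq:Davydov}, and \eqref{eq:AB-warm} follows by an integration by parts.
For $z$ in a compact subset of $\{\operatorname{Re}z>0\}$ we have
$|\lambda|\le1/T$ and $\operatorname{Re}\lambda\ge0$, with
$\operatorname{Re}\lambda\ge c$ for $\e\ge1$. Hence $A$ and $B$ are holomorphic in
this half-plane, and $B>0$ for $z>0$.

\medskip
\Ni (b) For $T=0$ the equation is
\begin{align}\label{eq:cold}
   f'=-snf-s\,\frac{\sigma}{\e}\,\cI f\,.
\end{align}
Therefore $f$ and $fe^{sU}$ are nonincreasing. If $u_1/2\le\e\le R$, this gives
$\cI f(\e)\le Cf(\e)/s$. If $\e<u_1/2$, then the $j$-th integral in $\cI f$ is
over $[u_j,u_j+\e]$, so that $\cI f(\e)\le C\e f(u_1)\le C\e f(\e)/s$. These
bounds prove \eqref{bd:f}. On $[R,\infty)$ we have
$f\le e^{-sU(R)}e^{-c(\e-R)}$ and $\e/\sigma\le C\e^{3/2}$. Then \eqref{bd:tail}
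follows by an integration by parts.

For existence, cut off the $\sigma_j$ in $\cI$ above an energy $L$. Take
$f=e^{-sU}$ above $L$ and solve \eqref{eq:cold} backwards. This is a linear
Volterra equation for $fe^{sU}$ with a nonnegative kernel, so the solution is
positive. Normalize it by $f(0)=1$. For fixed $s$ the bounds \eqref{bd:f} are
uniform in $L$, and the Arzel\`a--Ascoli theorem gives a solution as $L\to\infty$.

\medskip
\Ni (c) On $[0,\e_*]$ we have $\sigma=\sigma_0$ and
$\cI f(\e)\le C\e f(\e_*)\le C\e e^{-sr_*}$. By \eqref{eq:cold},
\begin{align*}
   f=e^{-sU}+O(se^{-sr_*})\,,\qquad -f'=sne^{-sU}+O(s^2e^{-sr_*})
   \qquad\text{on }(0,\e_*]\,.
\end{align*}
The substitution $r=U(\e)$ and \eqref{bd:tail} now give \eqref{eq:AB-cold}.
Finally, $r^{-1/2}a(r)$ and $r^{1/4}y(r)$ have positive limits at $r=0$, because
$U(\e)\sim\sigma_0(0)^2\e^2/2$.
\end{proof}

\section{Uniqueness}

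\subsection{Case I: the elastic cross section}
We write $(g*k)(r)=\int_0^rg(r-t)k(t)\dd t$. We will use the following known
property of Laplace transforms.

\begin{lem}[{\cite[Appendix 2]{Si}}]\label{lem:Laplace}
Let $g\in L^1(0,R)$ and $0<r\le R$. If $\int_0^Re^{-st}g(t)\dd t=O(e^{-sr})$ as
$s\to+\infty$, then $g=0$ almost everywhere on $(0,r)$.
\end{lem}

The next lemma divides $a$ by $y$ in the convolution algebra.

\begin{lem}\label{lem:kappa}
Suppose $\sigma_0$ is Lipschitz in $\sqrt\e$ on $[0,\e_*]$. Then there is a
function $\kappa(r)=\kappa_0r^{-1/4}+O(1)$ on $(0,r_*]$, with $\kappa_0>0$, such
that $a=\kappa*y$. Moreover, if $g\in L^1(0,r_0)$ with $r_0\le r_*$ and $y*g=0$ on
$(0,r_0)$, then $g=0$.
\end{lem}

\begin{proof}
Put $v=\sqrt\e$. Then $r=v^4k(v)$, where
$k(v)=2\int_0^1\tau^3\sigma_0(v^2\tau^2)^2\dd\tau$ is positive and Lipschitz. Since
${\rm d}(r^{1/4})/{\rm d}v=\sigma_0^2/(2k^{3/4})$, the map $v\mapsto r^{1/4}$ is
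bi-Lipschitz. Hence
\begin{align*}
   y=r^{-1/4}p(r)\,,\qquad a=r^{1/2}q(r)\,,\qquad |p'|+|q'|\le Cr^{-3/4}\,,
\end{align*}
where $p=k^{1/4}\sigma_0^{-2}$ and $q=k^{-1/2}\sigma_0^{-1}$ are positive and
absolutely continuous. It follows that $r^{-3/4}*y=P$ and $r^{-3/4}*a=r^{3/4}Q$,
where
\begin{align*}
   P(r)=\int_0^1(1-\tau)^{-3/4}\tau^{-1/4}p(r\tau)\dd\tau\,,\qquad
   Q(r)=\int_0^1(1-\tau)^{-3/4}\tau^{1/2}q(r\tau)\dd\tau\,.
\end{align*}
These functions satisfy $P(0),Q(0)>0$ and $|P'|+|Q'|\le Cr^{-3/4}$. Let $\kappa$
solve the Volterra equation of the second kind
\begin{align*}
   P(0)\kappa+P'*\kappa=(r^{3/4}Q)'=\tfrac34Q(0)r^{-1/4}+O(1)\,.
\end{align*}
Since $r^{-3/4}*r^{-1/4}$ is constant, the Neumann series shows that $\kappa$ has
the stated form. Integrating the equation gives $r^{-3/4}*(\kappa*y-a)=0$, and so
$a=\kappa*y$. Similarly, $y*g=0$ implies $P(0)g+P'*g=0$, and so $g=0$.
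\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
If $\sigma_0=\tilde\sigma_0$ on $[0,\e_*]$, then \eqref{cond:exp} follows from
\eqref{eq:AB-cold}. Conversely, assume \eqref{cond:exp} and let
$r_0=\min(U(\e_*),\tilde U(\e_*))$. Formula \eqref{eq:AB-cold} holds for both sets
with $r_0$ in place of $r_*$. Moreover,
$A\tilde B-\tilde AB=(\mu-\tilde\mu)B\tilde B=O(e^{-sr})$ for every $r<r_0$. By
Lemma~\ref{lem:Laplace},
\begin{align*}
   a*\tilde y=\tilde a*y\qquad\text{on }(0,r_0)\,.
\end{align*}
Thus $y*(\tilde a-\kappa*\tilde y)=0$, and Lemma~\ref{lem:kappa} gives
$\tilde a=\kappa*\tilde y$. By \eqref{def:ay} we have $a^2=\e^{5/2}y$ and
$\e^{3/2}=\frac32(1*y)$, and likewise for the second set. Therefore $y$ and
$\tilde y$ are both solutions of
\begin{align}\label{eq:Volterra}
   y=\frac{(\kappa*y)^2}{\big(\tfrac32\,(1*y)\big)^{5/3}}\qquad\text{on }(0,r_0)\,.
\end{align}

This equation is singular at $r=0$, and we first show that $y=\tilde y$ there.
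Let $b=\int_0^1(\tau(1-\tau))^{-1/4}\dd\tau$. If a solution satisfies
$y\sim p_0r^{-1/4}$ with $p_0>0$, then \eqref{eq:Volterra} forces
$p_0^{2/3}=2^{-5/3}\kappa_0^2b^2$. Hence $h=\log(\tilde y/y)$ is continuous on
$[0,r_0]$ and $h(0)=0$. For small $r$, let $\beta_r$ and $\pi_r$ be the
probability densities on $(0,1)$ that are proportional to
$\kappa(r(1-\tau))y(r\tau)$ and to $y(r\tau)$. Then \eqref{eq:Volterra} gives
\begin{align*}
   h(r)=2\log\int_0^1e^{h(r\tau)}\beta_r(\tau)\dd\tau
        -\frac53\log\int_0^1e^{h(r\tau)}\pi_r(\tau)\dd\tau\,.
\end{align*}
With $H(r)=\max_{[0,r]}|h|$ we obtain
\begin{align}\label{bd:h}
   |h(r)|\le\Big(\big\|2\beta_r-\tfrac53\pi_r\big\|_{L^1}+CH(r)\Big)H(r)\,.
\end{align}
As $r\to0$, the two densities converge in $L^1$ to
$\beta_0=b^{-1}(\tau(1-\tau))^{-1/4}$ and $\pi_0=\frac34\tau^{-1/4}$. The
Cauchy--Schwarz inequality gives $b\le\sqrt\pi$, so $2/b>1.1$ and
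\begin{align*}
   2\beta_0-\tfrac53\pi_0\ge-0.15\,\tau^{-1/4}\,.
\end{align*}
The negative part of this function has integral at most $1/5$, and the function
itself has integral $1/3$. Its $L^1$ norm is thus at most $1/3+2/5<1$. By
\eqref{bd:h}, $H(r_1)=0$ for some $r_1>0$.

On $[r_1,r_0]$ the denominators in \eqref{eq:Volterra} are bounded below, so
\begin{align*}
   |y-\tilde y|(r)\le C\int_{r_1}^r(r-t)^{-1/4}|y-\tilde y|(t)\dd t\,.
\end{align*}
Gronwall's inequality for weakly singular kernels gives $y=\tilde y$ on
$(0,r_0]$. Since $\e^{3/2}=\frac32(1*y)$, the inverse functions of $U$ and
$\tilde U$ agree on $[0,r_0]$. Hence $U=\tilde U$ and $\sigma_0=\tilde\sigma_0$ on
$[0,\e_*]$.
\end{proof}

\subsection{Case I: the inelastic channels}
A change in an inelastic cross section has two effects. It changes the momentum
transfer $\sigma$, and it changes the flux of electrons back to low energies. We
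show that the first effect dominates in weak fields.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
By Theorem~\ref{thm:cold} and analyticity, $\sigma_0=\tilde\sigma_0$. After adding
channels with zero cross section, we may assume that both sets have the same
thresholds. Suppose the sets differ. Let $i\ge1$ be the first index with
$\sigma_i\ne\tilde\sigma_i$, and put $u=u_i$. There are $\gamma>0$ and $R>u$ such
that, on $(u,R]$, the function $\tilde\sigma-\sigma=\tilde\sigma_i-\sigma_i$ has a
fixed sign and its modulus is comparable to $(\e-u)^\gamma$. Let $s$ be large and
\begin{align*}
   \Theta=s^{-\gamma}e^{-sU(u)}\,,\qquad \phi=\tilde f-f\,.
\end{align*}
Since $U=\tilde U$ on $[0,u]$, both $f$ and $\tilde f$ are at most
$e^{-sU(u)}e^{-cs(\e-u)}$ for $\e\ge u$. In particular,
$|\phi|\le Ce^{-cs}\Theta$ on $[R,\infty)$. Also,
$|\tilde\sigma_j-\sigma_j|\le C(\e-u)_+^\gamma$ on $[0,R+u_J]$ for every $j$. Hence
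on this interval
\begin{align}\label{bd:dsigma}
   \big\|(\tilde\sigma_j-\sigma_j)\tilde f\big\|_{L^\infty}\le C\Theta\,,\qquad
   \big\|(\tilde\sigma_j-\sigma_j)\tilde f\big\|_{L^1}\le C\Theta/s\,.
\end{align}

We first estimate $\phi$. By \eqref{eq:cold},
\begin{align*}
   \phi'+sn\phi=-s\frac\sigma\e\cI\phi-sS\,,\qquad
   S=(\tilde\sigma-\sigma)\Big(\e\sigma_0\tilde f+\frac{\tilde\cI\tilde f}{\e}\Big)
     +\frac\sigma\e(\tilde\cI-\cI)\tilde f\,.
\end{align*}
Since $\phi(0)=0$, this gives
\begin{align}\label{eq:Duhamel}
   |\phi(\e)|\le\int_0^\e se^{-s(U(\e)-U(t))}G(t)\dd t\,,\qquad
   G=\frac\sigma t|\cI\phi|+|S|\,.
\end{align}
By \eqref{bd:f}, the first term of $S$ is at most
$C|\tilde\sigma-\sigma|\tilde f$ in modulus on $(0,R]$. The $j$-th integral in $\cI$ is over
$[\max(\e,u_j),\e+u_j]$, an interval of length at most $\e$. Hence, by
\eqref{bd:dsigma}, the second term of $S$ is at most $C\Theta\min(1,1/(s\e))$.
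Therefore
\begin{align}\label{bd:S}
   \|S\|_{L^\infty(0,R)}\le C\Theta\,,\qquad
   \|S\|_{L^1(u_1/2,R)}\le\frac{C\Theta}{s}\,,\qquad
   \|S\|_{L^1(0,R)}\le\frac{C\Theta\log s}{s}\,.
\end{align}
Put $M=\max_{[u_1,R]}|\phi|$ and $N(t)=\int_{\max(t,u_1)}^R|\phi|\dd\e$. For the
same reason,
\begin{align}\label{bd:Iphi}
   \frac{\sigma(t)}{t}|\cI\phi(t)|\le C\min\Big(M,\frac{N(t)}t\Big)+Ce^{-cs}\Theta
   \qquad\text{for } 0<t\le R\,.
\end{align}
For $\e\in[u_1,R]$, splitting the integral in \eqref{eq:Duhamel} at $u_1/2$ gives
\begin{align*}
   |\phi(\e)|\le Ce^{-cs}(M+\Theta)
   +C\int_{u_1/2}^\e se^{-cs(\e-t)}\big(N(t)+|S(t)|\big)\dd t\,.
\end{align*}
Taking the maximum, we find $M\le C(N(0)+\Theta)$. Integrating over $[x,R]$, we
then find
\begin{align*}
   N(x)\le C\int_x^RN(t)\dd t+\frac Cs\big(N(0)+\Theta\big)\,,
   \qquad u_1\le x\le R\,.
\end{align*}
Since $N(0)=N(u_1)$, Gronwall's inequality yields $N(0)\le C\Theta/s$ and
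$M\le C\Theta$ for large $s$. By \eqref{bd:S} and \eqref{bd:Iphi}, it follows that
$\|G\|_{L^1(0,R)}\le C\Theta s^{-1}\log s$. We insert this into
\eqref{eq:Duhamel} and use $U(\e)-U(t)\ge c(\e-t)^2$. The result is, on $(0,R)$,
\begin{align}\label{bd:phi}
   \|\phi\|_{L^\infty}\le C\Theta\log s\,,\qquad
   \|\phi\|_{L^1}\le C\Theta s^{-1/2}\log s\,,\qquad
   \|\phi\|_{L^3}=o(\Theta)\,,
\end{align}
where the last bound follows from the first two by interpolation.

We can now compare the data. By \eqref{bd:tail} and an integration by parts,
\begin{align*}
   \tilde A-A=\int_u^R\e\Big(\frac1{\tilde\sigma}-\frac1\sigma\Big)|\tilde f'|\dd\e
   +\int_0^R\Big(\frac\e\sigma\Big)'\phi\dd\e+o(\Theta)\,.
\end{align*}
The function $\e/\sigma$ is absolutely continuous, and its derivative has at worst
inverse square root singularities, so it lies in $L^{3/2}(0,R)$. By
\eqref{bd:phi}, the second integral is $o(\Theta)$. In the first integral the
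integrand has a fixed sign, and \eqref{bd:f} gives
$|\tilde f'|\ge cse^{-sU(u)}e^{-Cs(\e-u)}$. Hence $|\tilde A-A|\ge c\Theta$. On the
other hand, $\mu\le Cs^{1/4}$ by Proposition~\ref{prop:f}(c), so \eqref{bd:phi}
and \eqref{bd:tail} give $\mu(\tilde B-B)=o(\Theta)$. Therefore
\begin{align*}
   \tilde B\,(\tilde\mu-\mu)=(\tilde A-A)-\mu(\tilde B-B)\ne0
\end{align*}
for large $s$. This contradicts the hypothesis.
\end{proof}

\subsection{Case II: analytic cross sections}
The idea is to continue $\mu$ analytically around $z=0$. The values on successive
sheets are M\"obius images of explicit points. Their cross-ratio does not involve
the unknown contribution of the higher energies.

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
By Proposition~\ref{prop:f}(a), $\mu=\tilde\mu$ for all $z>0$. Near $\e=0$ we use
the collision frequency $\nu=\sqrt n=\sqrt\e\,\sigma$ as the variable. Then
$\sqrt\e=V(\nu)$, where $V$ is holomorphic in a disc $|\nu|<2\delta$, $V(0)=0$ and
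$V_1:=V'(0)>0$. We take $\delta$ so small that $V$ and $\tilde V$ are both
holomorphic there and increasing on $[0,\delta]$. It suffices to prove that
$V=\tilde V$. Write $z=T\zeta^2$ and
\begin{align*}
   \rho=(V^2)'\,,\qquad \Lambda(\nu)=\frac{\nu^2\rho(\nu)}{T(\nu^2+\zeta^2)}\,,\qquad
   F(\nu)=\exp\Big(-\int_\delta^\nu\Lambda\Big)\,,
\end{align*}
so that $\lambda\dd\e=\Lambda\dd\nu$. We divide $A$ and $B$ by $f(V(\delta)^2)$,
which does not change $\mu$. Then \eqref{eq:AB-warm} becomes
\begin{align}\label{eq:split}
   A=A_{\rm out}(\zeta)+\int_0^\delta g_A\Lambda F\dd\nu\,,\qquad
   B=B_{\rm out}(\zeta)+\int_0^\delta g_B\Lambda F\dd\nu\,,
\end{align}
with $g_A=V^3/\nu$ and $g_B=\frac23V^3$. The terms $A_{\rm out}$ and $B_{\rm out}$
are the integrals over $\e\ge V(\delta)^2$. There $n\ge c$, so for small complex
$\zeta$ the function $\lambda$ is bounded and $\operatorname{Re}\lambda\ge c$.
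Thus these terms are holomorphic in a disc $|\zeta|<\zeta_0$ with
$\zeta_0<\delta/2$.

For $\zeta=|\zeta|e^{i\varphi}$ with $\varphi\in\R$, replace $[0,\delta]$ in
\eqref{eq:split} by the following path. It goes radially from $0$ to
$\delta e^{i\varphi}$, and then along $|\nu|=\delta$ through the angle $-\varphi$
to $\delta$. The function $F$ is continued along the path from its end point. The
path avoids the poles $\pm i\zeta$. By Cauchy's theorem, this continues $A$ and
$B$ to the universal cover of $0<|\zeta|<\zeta_0$. The identity
$A\tilde B=\tilde AB$ persists there.

Now fix a small $\zeta>0$, and let $A_k,B_k$ be the values at $\varphi=2\pi k$,
$k\ge0$. By the residue theorem, one positive turn along $|\nu|=\delta$ multiplies
$F$ by
\begin{align}\label{def:theta}
   \omega=e^{2\pi i\theta}\,,\qquad
   \theta=\frac{\zeta\,\big(\rho(i\zeta)-\rho(-i\zeta)\big)}{2iT}
   =\frac{2V_1^2}{T}\zeta^2+O(\zeta^4)\,.
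\end{align}
Note that $\theta$ is real, positive and small. Let $A_{\rm in}$ be the integral
of $g_A\Lambda F$ over $[0,\delta]$, and let $A_{\rm c}$ be its integral over one
positive turn starting at $\delta$. Put $t_0=0$ and
$t_k=1+\omega+\dots+\omega^{k-1}$. Then
$A_k=A_{\rm out}+\omega^kA_{\rm in}-t_kA_{\rm c}$. Since
$\omega^k=1+(\omega-1)t_k$, and the same computation applies to $B$,
\begin{align}\label{eq:sheets}
   A_k=A_0-t_k\cA\,,\qquad B_k=B_0-t_k\cB\,,
\end{align}
where $\cA=A_{\rm c}+(1-\omega)A_{\rm in}$, and $\cB$ is defined in the same way.

The number $\cA$ is the integral over a loop based at $0$. We shrink it to the
loop $L$ that goes from $0$ to $2\zeta$, once around $|\nu|=2\zeta$, and back to
$0$. Then
\begin{align*}
   \hat A:=\frac{\cA}{F(0)}=\int_Lg_A\Lambda F_0\dd\nu\,,\qquad
   \hat B:=\frac{\cB}{F(0)}=\int_Lg_B\Lambda F_0\dd\nu\,,
\end{align*}
where $F_0=\exp(-\int_0^\nu\Lambda)$ is continued along $L$. The length of $L$ is
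$O(\zeta)$, and on $L$ we have $|\nu^2+\zeta^2|\ge\zeta^2$, $\Lambda=O(\zeta)$ and
$F_0=1+O(\zeta^2)$. Moreover,
\begin{align}\label{eq:residue}
   \int_L\frac{\nu^{l+2}}{\nu^2+\zeta^2}\dd\nu=
   \begin{cases}0\,,& l\ge0\text{ even}\,,\\[2pt]
   -2\pi i^l\zeta^{l+1}\,,& l\ge1\text{ odd}\,.\end{cases}
\end{align}
Since $g_A\rho=2V_1^5\nu^3+O(\nu^4)$ and
$g_B\rho=\frac4{15}(V^5)'=\frac43V_1^5\nu^4+O(\nu^5)$, we obtain
\begin{align}\label{eq:AhatBhat}
   \hat A=c_1\zeta^4+O(\zeta^5)\quad\text{with } c_1\ne0\,,\qquad
   \hat B=O(\zeta^6)\,.
\end{align}
As $\zeta\to0$, both $A_0$ and $B_0$ have positive limits. Hence
$A_0\cB\ne B_0\cA$ for small $\zeta$, and
\begin{align*}
   \cM(t)=\frac{A_0-t\cA}{B_0-t\cB}
\end{align*}
is a M\"obius transformation. By \eqref{eq:sheets},
$\cM(t_k)=\tilde\cM(\tilde t_k)$ in the Riemann sphere for all $k$. The points
$t_0,\dots,t_3$ are distinct, and their cross-ratio is
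\begin{align*}
   \frac{(t_2-t_0)(t_3-t_1)}{(t_1-t_0)(t_3-t_2)}=\frac{(1+\omega)^2}{\omega}
   =2+2\cos2\pi\theta\,.
\end{align*}
M\"obius transformations preserve cross-ratios, so $\theta=\tilde\theta$. Then
$t_k=\tilde t_k$, and $\cM$ and $\tilde\cM$ agree at three points. They are
therefore equal, and evaluating them at $t=\infty$ gives
\begin{align}\label{eq:ratio}
   \hat A\,\hat{\tilde B}=\hat{\tilde A}\,\hat B\qquad\text{for all small }\zeta>0\,.
\end{align}

Suppose that $\tilde V-V=d\nu^m+O(\nu^{m+1})$ with $d\ne0$. By
\eqref{def:theta}, $\rho$ and $\tilde\rho$ have the same odd part. In particular
$V_1=\tilde V_1$, so $m\ge2$ and
$\tilde\rho-\rho=2(m+1)V_1d\nu^m+O(\nu^{m+1})$. Thus $m$ is even. On $L$ we have
$\tilde F_0-F_0=O(\zeta^{m+1})$, and
\begin{align*}
   \tilde g_A\tilde\rho-g_A\rho=O(\nu^{m+2})\,,\qquad
   \tilde g_B\tilde\rho-g_B\rho=\tfrac43(m+4)V_1^4d\,\nu^{m+3}+O(\nu^{m+4})\,.
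\end{align*}
Since $m+3$ is odd, \eqref{eq:residue} gives
$\hat{\tilde B}-\hat B=c_2\zeta^{m+4}+O(\zeta^{m+5})$ with $c_2\ne0$. Also
$\hat{\tilde A}-\hat A=O(\zeta^{m+3})$. By \eqref{eq:AhatBhat},
\begin{align*}
   \hat A\,\hat{\tilde B}-\hat{\tilde A}\,\hat B
   =c_1c_2\,\zeta^{m+8}+O(\zeta^{m+9})\,,
\end{align*}
which contradicts \eqref{eq:ratio}. Hence $V=\tilde V$.
\end{proof}

\section{Non-uniqueness}

In this section $T>0$ and $J=0$. We will make $n$ oscillate in a thin layer of
energies. As functions of $w=-z/T$, the contributions of this layer to
\eqref{def:data} are holomorphic off the range of $n$ in the layer. To match the
data it will suffice to match four jumps across that range. The layer has eight
monotone branches, which leaves room for many solutions.

\subsection{The layer}
Let $\bar n=\e\bar\sigma^2$ and $I=[x_0,x_1]$, where $x_0=\bar n(\e_0)>0$ and
$x_1>x_0$ is close to $x_0$. Fix $\gamma\in(0,1)$ with $1/(1+\gamma)\ge\alpha$.
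Define
\begin{align*}
   X=\{g\in C^\gamma(I;\R): g(x_0)=g(x_1)=0\}\,,\qquad
   d(x)=\big((x-x_0)(x_1-x)\big)^\gamma .
\end{align*}
Then $d\in X$, and $|g|\le C\|g\|_Xd$ for $g\in X$. For $x\in I$, let
$I_k(x)=[x_0,x]$ if $k$ is odd and $I_k(x)=[x,x_1]$ if $k$ is even. Given
$\ell=(\ell_1,\dots,\ell_8)\in X^8$ and a small number $h$, put
\begin{align*}
   \e_k(x)=\e_0+h\sum_{i<k}\int_I\ell_i+h\int_{I_k(x)}\ell_k\,,\qquad
   \e_*=\e_0+h\sum_{i=1}^8\int_I\ell_i\,.
\end{align*}
If $h>0$ and $\ell_k\ge cd$ for all $k$, we define $n$ on the layer
$[\e_0,\e_*]$ by
\begin{align}\label{def:layer}
   n(\e_k(x))=x\,,\qquad x\in I,\quad k=1,\dots,8\,.
\end{align}
Thus $n$ rises from $x_0$ to $x_1$ and falls back, four times. On the $k$-th branch
$|{\rm d}\e|=h\ell_k(x)|{\rm d}x|$. Since
$|\e_k(x)-\e_k(x')|\ge ch|x-x'|^{1+\gamma}$, the function $n$ is
$\alpha$-H\"older continuous. Different $\ell$ give different functions $n$.

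With $z=-Tw$ we have $\lambda=n/(T(n-w))$. By \eqref{eq:Davydov}, the value of
$f/f(\e_0)$ at $\e_k(x)$ is $\exp(-hC_k(x,w)/T)$, where
\begin{align*}
   C_k(x,w)=\sum_{i<k}\int_I\frac{t\,\ell_i(t)}{t-w}\dd t
   +\int_{I_k(x)}\frac{t\,\ell_k(t)}{t-w}\dd t\,.
\end{align*}
For $w\notin I$ with $\operatorname{Re}w>0$, and $j=1,2,3$, define
\begin{align}\label{def:Phi}
   \Phi_j(w)=\sum_{k=1}^8\int_I\e_k(x)^{m_j}\,G_j(x,w)\,
   e^{-hC_k(x,w)/T}\,\ell_k(x)\dd x\,,
\end{align}
where $m_1=1/2$, $m_2=m_3=3/2$, and
\begin{align*}
   G_1=1\,,\qquad G_2=\frac{\sqrt x}{\sqrt x+\sqrt w}\,,\qquad G_3=\frac1{\sqrt x}\,.
\end{align*}
Formula \eqref{def:Phi} makes sense for complex $\ell$ in a bounded set and small
complex $h$.

\subsection{The jumps}
We use the Plemelj--Privalov theorem \cite{Mu} in the following form. If
$g\in C^\gamma(\R)$ is supported in a fixed interval, then its Cauchy integral
$\int g(t)(t-w)^{-1}\dd t$ extends from each side to a $C^\gamma$ function on
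bounded parts of the closed half-plane, with norm at most $C\|g\|_{C^\gamma}$. The
upper boundary value minus the lower one is $2\pi ig$.

\begin{lem}\label{lem:jump}
For every $R>0$ there is $h_0>0$ with the following properties for
$\|\ell\|<R$ and $|h|<h_0$.

\Ni (a) Near $I$, each $\Phi_j$ is continuous up to the real axis from above and
from below. Its boundary values are denoted by $\Phi_j^+$ and $\Phi_j^-$.

\Ni (b) The formula
\begin{align*}
   \Psi_j(\ell,h)(w)=\frac{T}{2\pi i\,hw}\big(\Phi_j^-(w)-\Phi_j^+(w)\big)\,,
   \qquad w\in I\,,
\end{align*}
defines a real analytic map of $(\ell,h)$ into $X$, including at $h=0$. There
\begin{align}\label{eq:Psi0}
   \Psi_j(\ell,0)(w)=\e_0^{m_j}\sum_{k=1}^8M_{jk}(w)\,\ell_k(w)\,,
\end{align}
where
\begin{align*}
   M_{jk}(w)=\int_{I\setminus I_k(w)}G_j(x,w)\ell_k(x)\dd x
   +\sum_{i>k}\int_IG_j(x,w)\ell_i(x)\dd x\,.
\end{align*}
\end{lem}

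\begin{proof}
(a) We allow $\ell$ and $h$ to be complex. Let $\Omega$ be a small closed
rectangle in $\{\operatorname{Re}w>0\}$ with $I$ in its interior, and let
$\Omega^\pm$ be its closed upper and lower halves. Fix $\chi\in C_c^\infty(\R)$
equal to $1$ near $\Omega\cap\R$. Extend $g(t)=t\ell_k(t)$ by zero outside $I$.
For $x\in I$,
\begin{align*}
   g(t)\mathbf 1_{t\le x}=g(\min(t,x))\chi(t)-g(x)\chi(t)\mathbf 1_{t>x}\,.
\end{align*}
The first term on the right is bounded in $C^\gamma(\R)$, uniformly in $x$. The
Cauchy integral of $\chi\mathbf 1_{t>x}$ is $-\log(x-w)$ plus a function of $w$
that is holomorphic near $\Omega$ and independent of $x$. Hence
\begin{align*}
   C_k(x,w)=R_k(x,w)+(-1)^{k+1}x\ell_k(x)\log(x-w)\,,
\end{align*}
where $R_k(x,\cdot)$ is linear in $\ell$ and bounded in $C^\gamma(\Omega^\pm)$,
uniformly in $x$. So each integrand in \eqref{def:Phi} has the form
$H(x,w)(x-w)^{b(x)}$, where $H(x,\cdot)$ is uniformly bounded in
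$C^\gamma(\Omega^\pm)$ and $b(x)=(-1)^khx\ell_k(x)/T$. Choose $h_0$ so that
$|b|\le1-\gamma$. Then
\begin{align*}
   |(x-w)^{b}|\le C|x-w|^{\gamma-1}\,,\qquad
   |\partial_w(x-w)^{b}|\le C|x-w|^{\gamma-2}\,.
\end{align*}
Let $w,w'$ lie in the same half of $\Omega$. We use the first bound where
$|x-w|\le2|w-w'|$ and the second bound elsewhere. This gives
\begin{align*}
   \int_I\big|(x-w)^{b(x)}-(x-w')^{b(x)}\big|\dd x\le C|w-w'|^\gamma\,.
\end{align*}
Therefore $\Phi_j$ is bounded in $C^\gamma(\Omega^\pm)$, uniformly in $(\ell,h)$.

\medskip
\Ni (b) The jump $\Phi_j^--\Phi_j^+$ vanishes outside $I$. By continuity it
vanishes at $x_0$ and $x_1$, so it lies in the complexification of $X$. For each
$w$ it is holomorphic in $(\ell,h)$, and its $C^\gamma$ norm is uniformly bounded.
Cauchy's estimates, applied to its values and to its H\"older quotients, show that
its Taylor series converges in $C^\gamma$. Thus it is a holomorphic map into that
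space. It vanishes at $h=0$, so it can be divided by $h$. For real $(\ell,h)$ we
have $\Phi_j^-=\overline{\Phi_j^+}$, so $\Psi_j$ is real. Finally, for $x\ne w$,
\begin{align*}
   C_i^+(x,w)-C_i^-(x,w)
   =2\pi i\,w\Big(\sum_{k<i}\ell_k(w)+\ell_i(w)\mathbf 1_{w\in I_i(x)}\Big)\,.
\end{align*}
Differentiating the jump of \eqref{def:Phi} in $h$ at $h=0$ gives
\eqref{eq:Psi0}.
\end{proof}

We add the linear map $\Psi_0(\ell,h)=\ell_1+\dots+\ell_8$ and write
$\Psi=(\Psi_0,\dots,\Psi_3)\in X^4$.

\begin{lem}\label{lem:fibre}
For every small $h>0$ there is an uncountable bounded set of $\ell\in X^8$, with
$\ell_k\ge cd$ for all $k$, on which $\Psi(\cdot,h)$ is constant. The bound on
$\ell$ does not depend on $h$.
\end{lem}

\begin{proof}
Define $\ell^0$ by $\ell^0_4=\sqrt x\,d$, $\ell^0_6=x\,d$, and $\ell^0_k=d$ for the
other indices. Consider the derivative of $\Psi$ at $(\ell^0,0)$ with respect to
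$(\ell_1,\ell_3,\ell_5,\ell_7)\in X^4$. By \eqref{eq:Psi0} it is a sum of two
operators. One comes from varying $M_{jk}$. It is compact, because
$\ell\mapsto M_{jk}$ is bounded into $C^1(I)$. The other is multiplication by the
$4\times4$ matrix whose rows are
\begin{align*}
   (1,1,1,1)\qquad\text{and}\qquad
   \e_0^{m_j}\,(M_{j1},M_{j3},M_{j5},M_{j7})(w)\,,\quad j=1,2,3\,.
\end{align*}

We claim that this matrix is invertible for every $w\in I$. At $\ell^0$, the
differences of consecutive columns are given by
\begin{align*}
   M_{j,2i-1}(w)-M_{j,2i+1}(w)=\int_IG_j(x,w)\,p_i(x)\,d(x)\dd x\,,\qquad i=1,2,3\,,
\end{align*}
with $p_1=2$, $p_2=1+\sqrt x$, $p_3=1+x$. It suffices to show that this
$3\times3$ matrix is invertible. The $p_i$ form a basis of the polynomials of
degree at most two in $\sqrt x$. A nontrivial combination of the $G_j$ equals
$P(\sqrt x)/(\sqrt x(\sqrt x+\sqrt w))$ for a nonzero polynomial $P$ of degree at
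most two. Its integral against $P(\sqrt x)d(x)$ is positive, which proves the
claim.

The entries of the matrix are $C^1$, so multiplication by it is an isomorphism of
$X^4$. Hence the derivative is a Fredholm operator of index zero. By
Lemma~\ref{lem:jump}, the same is true at $(\ell^0,h)$ for small $h$. Fix such an
$h>0$. Let $\ell_1,\ell_3,\ell_5,\ell_7$ vary freely, let $\ell_8$ vary in
$\R d$, and keep the other components fixed. On this affine space the derivative
of $\Psi(\cdot,h)$ at $\ell^0$ is Fredholm of index one. Let its range have
codimension $m$, and let $\Pi$ be a bounded projection onto the range. By the
implicit function theorem, the equation $\Pi\Psi(\ell,h)=\Pi\Psi(\ell^0,h)$
defines a manifold of dimension $m+1$ near $\ell^0$. Choose a closed
$(m+1)$-dimensional cube in this manifold, so close to $\ell^0$ that
$\ell_k\ge cd$ and $\|\ell-\ell^0\|\le1$ on it.

The map $(1-\Pi)\Psi(\cdot,h)$ sends this cube continuously into a space of
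dimension $m$. By Hurewicz's theorem \cite[Theorem VI 7]{HW}, a continuous map from
a compact metric space of dimension $m+1$ to $\R^m$ has a fibre of dimension at
least one. Such a fibre is uncountable, and $\Psi(\cdot,h)$ is constant on it.
\end{proof}

\subsection{Equality of the data}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
(a) Take the set given by Lemma~\ref{lem:fibre}. Since $\Psi_0$ is constant on
it, so is $\e_*$. For each $\ell$ in the set, define $n$ by \eqref{def:layer} on
$[\e_0,\e_*]$, and put $n=\bar n$ outside $[\e_0,2\e_*-\e_0]$. On the remaining
interval let $n$ be the affine function that makes $n$ continuous. Set
$\sigma=(n/\e)^{1/2}$. If first $x_1-x_0$ and then $h$ are small enough, these
cross sections satisfy (a).

\medskip
\Ni (b) For $w\notin I$ and $\e$ in the layer, let
$F(\e,w)=\exp(-\int_{\e_0}^\e\lambda)$. Then
\begin{align*}
   F(\e_*,w)=\exp\Big(-\frac hT\int_I\frac{t\,\Psi_0(t)}{t-w}\dd t\Big)
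\end{align*}
is the same for all members. Hence, for each $z\ge0$, all members have the same
$f$ outside the layer. By \eqref{def:data}, it remains to show that they have the
same integrals
\begin{align*}
   A^*=\int_{\e_0}^{\e_*}\e^{3/2}n^{-1/2}\lambda F\dd\e\,,\quad
   B^*=\int_{\e_0}^{\e_*}\e^{1/2}F\dd\e\,,\quad
   D^*=\int_{\e_0}^{\e_*}\e^{3/2}n^{-1/2}F\dd\e\,.
\end{align*}
These are holomorphic functions of $w\in\C\setminus I$ and are bounded at
infinity. Near $I$ we have $B^*=h\Phi_1$ and $D^*=h\Phi_3$. For $A^*$ we use
\begin{align*}
   n^{-1/2}\lambda=w^{-1/2}\Big(\lambda-\frac{G_2(n,w)}{T}\Big)\,,\qquad
   \lambda F=-\partial_\e F\,.
\end{align*}
An integration by parts then gives, near $I$,
\begin{align*}
   A^*=w^{-1/2}\Big(\e_0^{3/2}-\e_*^{3/2}F(\e_*,w)+\frac{3h}{2}\Phi_1
   -\frac hT\Phi_2\Big)\,.
\end{align*}

Let $\Delta$ denote the difference between two members. Since they have the same
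$\Psi_j$, each $\Delta\Phi_j$ is continuous across $I$. By Morera's theorem it is
holomorphic near $I$. Thus $\Delta A^*$, $\Delta B^*$ and $\Delta D^*$ are bounded
entire functions, and hence constants. As $w\to\infty$ we have $\lambda\to0$ and
$F\to1$, which gives $\Delta A^*=\Delta B^*=0$. At $w=0$ we have $\lambda=1/T$, so
that $D^*=TA^*$ and $\Delta D^*=0$. The values $z\ge0$ correspond to $w\le0$, which
lies outside $I$. Therefore all members have the same $\mu(z)$ and $D(z)$.
\end{proof}

\section{Conclusion}

We have proved uniqueness and non-uniqueness results for the inverse swarm problem
in the two-term model. In a cold gas, the drift velocity determines the elastic
cross section below the first threshold, and it determines an analytic set of cross
sections completely. In a warm gas with elastic collisions it determines an
analytic cross section. But even together with the diffusion coefficient, it does
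not determine a H\"older continuous one.

The uniqueness theorems are consistent with the difficulties met in numerical
fitting \cite{SCBW,Muc}. Theorem~\ref{thm:cold} shows that a change of the cross
section above an energy $\e_*$ alters the weak field data only by an exponentially
small amount, and Theorems~\ref{thm:set} and~\ref{thm:warm} rely on analytic
continuation. We have proved no stability estimate. Theorem~\ref{thm:non} is of a
different nature. It shows that at a fixed positive temperature there are
ambiguities that no improvement in the accuracy or the range of the measurements
can remove.

Several cases remain open. Our counterexamples have cusps and a non-monotone
collision frequency. We do not know whether uniqueness holds at positive
temperature for smooth cross sections, or for increasing collision frequencies. We
have also not treated inelastic collisions at positive temperature, ionization and
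attachment, or the Boltzmann equation beyond the two-term approximation.

\end{document}
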